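\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\g}{\mathbf{g}}
\newcommand{\gam}{\g_{a,m}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Mt}{\MM_{\mathrm{trap}}}
\newcommand{\Mn}{\MM_{\mathrm{nt}}}
\newcommand{\Mc}{\MM_{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
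\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\rb}{\overline{\pr}_r}
\newcommand{\ru}{\underline{\pr}_r}
\newcommand{\sn}{\slashed{\nabla}}
\newcommand{\dec}{\de_{\mathrm{dec}}}
\newcommand{\dbl}{\de_{\mathrm{BL}}}
\newcommand{\dhor}{\de_{\mathrm{H}}}
\newcommand{\dk}{\mathfrak{d}}
\newcommand{\tphi}{\tilde{\phi}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of energy-Morawetz estimates]{A short proof of energy-Morawetz estimates for the wave equation in perturbations of Kerr}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ma and Szeftel on energy-Morawetz estimates for scalar waves on perturbations of Kerr in the full subextremal range. Trapping is treated in physical space, by an explicit current whose bulk term is a sum of three squares for every $|a|<m$. Superradiance is treated by one Fourier multiplier in the two Killing directions. The argument needs neither Carter's constant nor a pseudodifferential calculus on the spacetime. As in the original proof, the known estimates on exact Kerr are used to control lower order terms.
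\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Kerr stability and scalar waves}

The subextremal Kerr metrics $\gam$, $|a|<m$, are stationary black hole solutions of the Einstein vacuum equations. Their nonlinear stability was established for $|a|\ll m$ in \cite{KS,GKS} and companion papers, and the full range is the subject of the recent preprints \cite{Hi,Sz}. The approach of \cite{KS,GKS,Sz} requires energy and Morawetz estimates which lose no derivatives, on metrics $\g$ which only converge to $\gam$. The model problem is
\begin{equation}\label{eq:wave}
\Box_\g\psi=F.
\end{equation}
There are two obstacles. Because of \emph{trapping}, the Morawetz estimate degenerates on a set which depends on the frequency. Because of \emph{superradiance}, the conserved energy and its flux through the horizon have no sign. One cannot simply quote the estimates on Kerr with $(\Box_\g-\Box_{\gam})\psi$ as a source, since this term costs a derivative.

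\subsection{State of the art on energy-Morawetz estimates}

\subsubsection{Scalar waves on Kerr}

Morawetz estimates on Schwarzschild go back to Blue--Soffer \cite{BS}, and the redshift estimate to Dafermos--Rodnianski \cite{DR09}. For $|a|\ll m$, see \cite{DR11,TT,AB}. The range $|a|<m$ was settled by Dafermos--Rodnianski--Shlapentokh-Rothman \cite{DRSR}, using separation of variables and mode stability \cite{Wh,SR}. He--Klainerman \cite{HK1,HK2} recently gave a physical space proof for $|a|\leq 0.75m$, which commutes with the second order symmetry operators.

\subsubsection{Scalar waves on perturbations of Kerr}

The slowly rotating case is treated in \cite{LT,GKS,DHRT1}. Ma--Szeftel \cite{MS} obtained the estimate for \eqref{eq:wave} for all $|a|<m$, under decay assumptions compatible with \cite{KS}, and extended it to Teukolsky equations in \cite{MS2}. They build a Weyl calculus adapted to the level sets of $r$, construct multipliers in five frequency regimes, and use a further frequency partition to bound the energy. Dafermos--Holzegel--Rodnianski--Taylor \cite{DHRT2} treat quasilinear equations for $|a|<m$, with a metric equal to Kerr for large $r$, by attaching a current to each of finitely many wave packets. For energy boundedness on stationary axisymmetric perturbations, see \cite{ST}.

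\subsection{First version of the main result}

We reprove the main theorem of \cite{MS}. The precise statement is Theorem \ref{thm:main}.

\begin{theorem}[Ma--Szeftel, rough version]
Let $|a|<m$ and let $\g$ satisfy Assumption \ref{ass} with $\ep$ small. For $1\leq\tau_1<\tau_2<\infty$ and $0<\de\leq1$, solutions of \eqref{eq:wave} obey
\[
\sup_{[\tau_1,\tau_2]}\E^{(1)}[\psi]+\mathbf{M}^{(1)}_\de[\psi]+\mathbf{F}^{(1)}[\psi]\les_\de\E^{(1)}[\psi](\tau_1)+\mathcal{N}^{(1)}_\de[\psi,F].
\]
\end{theorem}

\begin{remark}[Results used without proof]
Apart from textbook facts on linear PDE, we quote only Theorem \ref{thm:kerr}, which concerns exact Kerr. It serves to bound the local $L^2$ norm of $\psi$, and to show that a remainder tends to zero. The proof in \cite{MS} relies on \cite{DRSR} for the corresponding two purposes. We use no lemma of \cite{MS}.
\end{remark}

\subsection{Strategy of the proof}

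\subsubsection{Trapping}

In Boyer--Lindquist coordinates, with $\De=r^2-2mr+a^2$, consider
\begin{equation}\label{eq:SW}
S=\frac{(r^2+a^2)\pr_t+a\pr_\phi}{\sqrt\De},\qquad W=2\sqrt\De\,\pr_t-\frac{r-m}{r}S.
\end{equation}
The $r$-derivative of each of these vectorfields is a \emph{positive} multiple of the other: $S'=\lambda_1W$ and $W'=\lambda_2S$. Let $\sigma,\zeta,\varrho$ be the symbols of $S,W,\sqrt\De\pr_r$. It follows that, along suitably parametrized null geodesics,
\begin{equation}\label{eq:squares}
\frac{d}{ds}(\sigma\zeta\varrho)=\sqrt\De\,\big(\lambda_1\zeta^2\varrho^2+\lambda_2\sigma^2\varrho^2+\lambda_1\sigma^2\zeta^2\big).
\end{equation}
Since $\sigma\zeta\varrho$ is a cubic polynomial, it corresponds to an ordinary current in the second derivatives of $\psi$. This is the regularity level of the theorem, and such a current is stable under perturbation of the metric. The energy is then bounded with the timelike multiplier $S$, whose bulk term is a multiple of $\pr_r\psi\,W\psi$.

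\subsubsection{Superradiance}

For each superradiant frequency, including the two thresholds, $\inf_{r>r_+}|\sigma|=0$. The wave operator is elliptic where $\sigma$ is small. There one can pass from the multiplier $\pr_t$ to the Killing generator of the horizon at the cost of lower order terms. This controls the fluxes at both ends, and gives the Morawetz estimate outside the trapping region before any analysis of trapping.

\subsubsection{Origin of the ideas}

We are not aware of an earlier use of \eqref{eq:squares}. The other ingredients have the following precedents.
\begin{itemize}
\item Combining a top order estimate modulo lower order terms with a lossy estimate on Kerr is the scheme of \cite{MS}; see also \cite{HV,DHRT1}. From \cite{MS} we also take the gluing to Kerr in the future, the commutation with the two Killing fields, the integration by parts in Lemma \ref{lem:error}, and the idea of controlling first derivatives at trapping by a commutator with $\pr_r$.
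\item Currents acting on pairs of commuted solutions are due to Andersson--Blue \cite{AB}. The description of trapping by the critical points of $\sigma^2$ is known; see \cite{TT,Dy,PV}. The field $r\sqrt\De\,W$ is the trapping operator of \cite{HK1}, and Lemma \ref{lem:SW}(ii) is a weak form of their description of the trapped radii. That control of this operator yields the energy bound for all $|a|<m$ is noted in \cite[Remark 1.9]{HK1} and attributed there to Ma.
\item The separation of superradiance from trapping, and the change of Killing field in the forbidden region, come from \cite{DR11,DRSR}. As in \cite{DHRT2}, we use only the $(t,\phi)$ frequencies and accept errors in the elliptic region.
\end{itemize}

\subsection{Structure of the rest of the paper}

Section \ref{sec:prelim} fixes the setting and Section \ref{sec:basic} collects basic estimates. In Section \ref{sec:main} we reduce the main theorem to Theorem \ref{thm:slab}, which Section \ref{sec:slab} derives from three propositions. These concern superradiance, trapping and lower order terms, and are proved in Sections \ref{sec:away}, \ref{sec:trap} and \ref{sec:low}.

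\section{Preliminaries}\label{sec:prelim}

\subsection{Normalized coordinates}

Let $|q|^2=r^2+a^2\cos^2\theta$ and $r_+=m+\sqrt{m^2-a^2}$. The ingoing coordinates are given by $dv_+=dt+\frac{r^2+a^2}{\De}dr$ and $d\phi_+=d\phi+\frac a\De dr$. The coordinates of \cite{MS} are $\tau=v_+-t_{\rm mod}(r)$ and $\tphi=\phi_+-\phi_{\rm mod}(r)$, where
\[
(t_{\rm mod}',\phi_{\rm mod}')=
\begin{cases}
\big(\frac{m^2}{r^2},0\big),& r\leq r_+(1+\dbl),\\[2pt]
\big(\frac{r^2+a^2}{\De},\frac a\De\big),& r_+(1+2\dbl)\leq r\leq 12m,\\[2pt]
\big(\frac{2(r^2+a^2)}{\De}-\frac{m^2}{r^2},\frac{2a}\De\big),& r\geq 13m,
\end{cases}
\]
with a smooth interpolation for which the level sets $\Si(\tau)$ are spacelike. With $r_0=r_+(1-\dhor)$ and $r_2=r_+(1+2\dbl)$, set
\[
\MM=\{r\geq r_0\},\qquad \cA=\{r=r_0\},\qquad \Mt=\{r_2\leq r\leq 10m\},\qquad \Mn=\MM\setminus\Mt .
\]
The hypersurface $\cA$ is a spacelike future boundary. We write $\MM(\tau_1,\tau_2)$ for the slab $\tau_1\leq\tau\leq\tau_2$.

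Let $x\in\mathbb{R}^3$ have polar coordinates $(r,\theta,\tphi)$. Let $\nabla$ be the Euclidean gradient in $x$, $\sn$ its angular part, $T=\pr_\tau$, $\Phi=\pr_{\tphi}$ and $\pr=(T,\nabla)$. Greek indices refer to $(\tau,x)$, and $i,j$ to $x$. Integrals are taken with respect to $d\tau dx$, or the induced Euclidean measure, unless $d\mu=r^{-2}d\tau dx$ is displayed.

We denote by $\pr_r$, $\rb$ and $\ru$ the radial coordinate fields of the normalized, Boyer--Lindquist and ingoing coordinates. They differ by combinations of $T,\Phi$ with coefficients depending on $r$, and $\rb=\pr_r$ on $\Mt$. Let
\[
P=(r^2+a^2)T+a\Phi=\sqrt\De\,S,\qquad P_+=(r_+^2+a^2)T+a\Phi,\qquad V=a\sin\theta\,T+\frac{\Phi}{\sin\theta},
\]
so that
\begin{equation}\label{eq:frame}
\De\rb=\De\ru+P,\qquad |q|^2T=P-a\sin\theta\,V,\qquad a\Phi=a\sin\theta\,V-a^2\sin^2\theta\,T.
\end{equation}
Set $G_0=r^{-2}|q|^2\gam^{-1}$ and $\LL_0=\pr_\alpha G_0^{\alpha\beta}\pr_\beta=r^{-2}|q|^2\Box_{\gam}$. The Kerr metric is given by
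\begin{equation}\label{eq:kerr}
\begin{split}
r^2G_0(du,du)&=\De(\rb u)^2-(Su)^2+(\pr_\theta u)^2+(Vu)^2\\
&=\De(\ru u)^2+2Pu\,\ru u+(\pr_\theta u)^2+(Vu)^2,
\end{split}
\end{equation}
and hence
\begin{equation}\label{eq:L0}
r^2\LL_0=\ru\De\ru+2P\ru+2rT+\De_{\mathbb{S}^2}+2aT\Phi+a^2\sin^2\theta\,T^2 .
\end{equation}
As $r\to\infty$, with a gain of $r^{-1}$ for each derivative,
\begin{equation}\label{eq:asympt}
G_0^{ij}=\de^{ij}+O(r^{-1}),\qquad G_0^{\tau j}=-x^j/r+O(r^{-1}),\qquad -G_0^{\tau\tau}\simeq r^{-2}.
\end{equation}

\subsection{The vectorfields $S$ and $W$}

Let $r_3=m+\frac{4}{\sqrt{15}}\sqrt{m^2-a^2}$, so that $4\sqrt\De\leq r-m$ on $[r_+,r_3]$.

\begin{lemma}\label{lem:SW}
In $r>r_+$, the vectorfields \eqref{eq:SW} have the following properties.
\begin{enumerate}
\item[(i)] $[S,W]=0$, $[\rb,S]=\lambda_1W$ and $[\rb,W]=\lambda_2S$, where
\[
\lambda_1=\frac r\De>0,\qquad \lambda_2=\frac{(r-m)^3+m(m^2-a^2)}{r^2\De}>0.
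\]
\item[(ii)] $S$ is future timelike. $W$ is past timelike for $r\leq r_3$ and future timelike for $r\geq5m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both fields are combinations of $T,\Phi$ with coefficients depending on $r$. They therefore commute, and $[\rb,\cdot]$ differentiates their coefficients. From $P'=2rT$ we get $S'=2r\De^{-1/2}T-(r-m)\De^{-1}S=\lambda_1W$. In the derivative of $W=2\sqrt\De\,T-\frac{r-m}{r\sqrt\De}P$ the two multiples of $T$ cancel, which leaves
\[
W'=-\Big(\frac{r-m}{r\sqrt\De}\Big)'P=\frac{r(r-m)^2-m\De}{r^2\De}S=\lambda_2S.
\]

By \eqref{eq:kerr}, the frame $|q|^{-1}(S,\sqrt\De\,\rb,\pr_\theta,V)$ is orthonormal, with $S$ future timelike. By \eqref{eq:frame},
\[
W=\Big(\frac{2\De}{|q|^2}-\frac{r-m}r\Big)S-\frac{2a\sqrt\De\sin\theta}{|q|^2}V.
\]
Note that $\sqrt\De<r$ and $|a|<r$. For $r\leq r_3$ we have $|q|^{-2}(2\De+2|a|\sqrt\De)<4\sqrt\De/r\leq(r-m)/r$, so $W$ is past timelike. For $r\geq5m$, the coefficient of $S$ is at least $1-3m/r\geq\frac25$, while that of $V$ has modulus at most $2|a|/r<\frac25$.
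\end{proof}

\subsection{Choices of constants}

As in \cite{MS}, $\dbl$ and $\dhor$ are small in terms of $a,m$. We need $r_2<r_3$, and we need Lemma \ref{lem:red} to hold on $[r_0,r_1]$ for some $r_1\in(r_+,r_2)$. Thus
\[
r_0<r_+<r_1<r_2<r_3<5m .
\]
We fix $R\geq20m$ large enough for Lemmas \ref{lem:far} and \ref{lem:symbol} and Theorem \ref{thm:kerr}, and set $\Mc=\{r_+\leq r\leq R+3\}$. We also fix a smooth nondecreasing function $\chi_\infty(r)$, equal to $0$ for $r\leq R$ and to $1$ for $r\geq R+1$.

Constants in $\les$, and constants called $c$ or $C$, may depend on these choices and on $\dec$ below. They never depend on $\ep$, on $\de$, or on the time interval. The parameter $\ep$ is small in terms of them.

\subsection{Assumptions on the perturbed metric and consequences}

Let $\dec>0$, $\dk=(T,r\nabla)$, and
\[
b=\tau^{-\frac{1+\dec}2},\qquad b_1=\min(b,r^{-1}).
\]

\begin{assumption}[The hypothesis of \cite{MS}]\label{ass}
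The metric $\g$ is smooth, and for $\tau\geq1$ the tensor $\check\g=\g^{-1}-\gam^{-1}$ satisfies
\[
\check\g^{rr}=r\Gamma_b,\quad\check\g^{rA}=\Gamma_b,\quad\check\g^{r\tau}=r\Gamma_g,\quad\check\g^{\tau\tau}=\Gamma_g,\quad\check\g^{\tau A}=\Gamma_g,\quad\check\g^{AB}=r^{-1}\Gamma_g.
\]
Here $A,B$ refer to fixed regular charts on the sphere, and $\Gamma_b,\Gamma_g$ denote functions with
\[
|\dk^{\leq2}\Gamma_b|\les\ep r^{-1}b^2,\qquad|\dk^{\leq2}\Gamma_g|\les\ep\min(r^{-2}b,r^{-1}b^2)=\ep r^{-1}bb_1.
\]
\end{assumption}

Decreasing $\dec$ weakens the assumption, so we take $\dec\leq1$.

\begin{lemma}\label{lem:div}
Equation \eqref{eq:wave} is equivalent to
\begin{equation}\label{eq:L}
\LL\psi=f,\qquad\LL=\pr_\alpha G^{\alpha\beta}\pr_\beta=\LL_0+\HH,\qquad\HH=\pr_\alpha H^{\alpha\beta}\pr_\beta,
\end{equation}
where $|\pr^{\leq1}f|\les|\pr^{\leq1}F|$ and the symmetric tensor $H=G-G_0$ satisfies
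\begin{equation}\label{eq:H}
|\dk^{\leq2}H^{ij}|\les\ep b^2,\qquad|\dk^{\leq2}H^{\tau j}|\les\ep bb_1,\qquad|\dk^{\leq2}H^{\tau\tau}|\les\ep r^{-1}bb_1 .
\end{equation}
\end{lemma}

\begin{proof}
Take $G=|\det\g|^{1/2}\g^{-1}$ and $f=|\det\g|^{1/2}F$, in the coordinates $(\tau,x)$. In a Euclidean orthonormal frame $(T,\pr_r,e_1,e_2)$, the entries $\check\g^{rr},\check\g^{rA}$ are $O(\ep b^2)$ and the others are $O(\ep bb_1)$. A monomial of $\det\g^{-1}$ which contains $\check\g^{rr}$ or $\check\g^{rA}$ cannot contain both $\g^{r\tau}$ and $\g^{\tau r}$. It therefore contains $\g^{\tau\tau}$ or $\g^{\tau A}$, which are $O(r^{-1})$. Since $b/r\les b_1$, we get $|\det\g|^{1/2}=r^{-2}|q|^2(1+O(\ep bb_1))$, with the same bound for two $\dk$ derivatives of the error. Now use \eqref{eq:asympt}.
\end{proof}

From now on we use only \eqref{eq:L} and \eqref{eq:H}. Solutions are smooth and, without loss of generality, real.

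\subsection{Energy, Morawetz and flux norms}

Let $e[u]=|\nabla u|^2+r^{-2}|Tu|^2$ and $\E[u](\tau)=\int_{\Si(\tau)}e[u]$. On a given slab, define
\begin{align*}
\mathbf{M}_\de[u]&=\int_{\Mn}\Big(\frac{|Tu|^2}{r^{1+\de}}+\frac{|\sn u|^2}{r}\Big)+\int_\MM\Big(\frac{|\pr_ru|^2}{r^{1+\de}}+\frac{|u|^2}{r^{3+\de}}\Big),\\
\mathbf{F}[u]&=\int_\cA|\pr u|^2+\liminf_{\lambda\to\infty}\int_{\{\underline\tau=\lambda\}}|\pr u|^2\,r^2\sin\theta\,d\theta\, d\tphi\, d\tau,\\
\mathcal{N}_\de[u,F]&=\int_\MM r^{1+\de}|F|^2+\min\Big(\|F\|_{L^2(\Mt)}\|\pr u\|_{L^2(\Mt)},\ \int_{\Mt}\tau^{1+\de}|F|^2\Big).
\end{align*}
Here $\underline\tau$ is any function such that $\underline\tau/r\to2$ and $\pr_r\underline\tau\to2$ as $r\to\infty$, uniformly on the slab. The superscript $(1)$ means that $u$ and $F$ are replaced by the arrays $\pr^{\leq1}u$ and $\pr^{\leq1}F$. These norms are equivalent to those of \cite{MS}, except that our flux may be larger: in \cite{MS}, $\underline\tau$ is an ingoing optical function and only tangential derivatives appear at null infinity.

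We always assume that $r^{-1}\psi\in L^2(\Si(\tau_1))$. This excludes the constant solutions, and is implicit in \cite{MS} through the use of Hardy's inequality
\begin{equation}\label{eq:hardy}
\int_{\Si(\tau)\cap\{r\geq r'\}}r^{-2}u^2\leq4\int_{\Si(\tau)\cap\{r\geq r'\}}|\pr_ru|^2,\qquad r'\geq r_0 .
\end{equation}
The condition persists in time as long as $\E[\psi]$ is bounded.

We shall estimate a stronger norm which does not involve $\de$. For a region $\mathcal R$ of the slab, let
\begin{align*}
\bL_{\mathcal R}[u]&=\sup_{\rho\geq r_0}\frac1\rho\int_{\mathcal R\cap\{\rho\leq r\leq2\rho\}}\big(|\pr u|^2+r^{-2}u^2\big)+\int_{\mathcal R}r^{-1}|\sn u|^2,\\
\X[u]&=\sup_\tau\E[u]+\int_\cA|\pr u|^2+\bL_{\Mn}[u]+\int_{\Mt}\big(|\pr_ru|^2+u^2\big).
\end{align*}
Summing over dyadic $\rho$, and averaging the flux over $\lambda\in[\Lambda,2\Lambda]$ with $\Lambda\to\infty$, we find
\begin{equation}\label{eq:X}
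\int_{\Mn}r^{-1-\de}\big(|\pr u|^2+r^{-2}u^2\big)+\mathbf{M}_\de[u]+\mathbf{F}[u]\les\de^{-1}\X[u].
\end{equation}
Moreover, since $b^2$ is integrable in $\tau$ and $b_1\leq\min(b,r^{-1})$,
\begin{equation}\label{eq:calE}
\int_\MM\mathcal E[u]\les\X[u],\qquad\text{where}\quad\mathcal E[u]=b^2\big(e[u]+r^{-2}u^2\big)+b_1^2|Tu|^2 .
\end{equation}
Finally we set $\bS=\de^{-1}\int_\MM r^{1+\de}|\pr^{\leq1}f|^2$.

\section{Basic estimates for the wave equation}\label{sec:basic}

\subsection{Currents}

A \emph{multiplier} is a pair $(Y,w)$ of a vectorfield and a function, both independent of $\tau$, with $|Y|+r|\nabla Y|+\sum_{k\leq2}r^{1+k}|\nabla^kw|\les1$. The usual identity reads
\begin{equation}\label{eq:id}
\LL u\,(Yu+wu)=\pr_\alpha J^\alpha-K,
\end{equation}
where
\begin{equation}\label{eq:JK}
\begin{split}
J^\alpha&=G^{\alpha\beta}\pr_\beta u\,(Yu+wu)-\tfrac12Y^\alpha G(du,du)-\tfrac12G^{\alpha\beta}\pr_\beta w\,u^2,\\
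K&=G^{\alpha\beta}\pr_\beta u\,\pr_\alpha Y^\gamma\pr_\gamma u-\tfrac12\pr_\gamma(Y^\gamma G^{\alpha\beta})\pr_\alpha u\,\pr_\beta u+wG(du,du)-\tfrac12(\LL w)u^2.
\end{split}
\end{equation}
We write $J_0,K_0$ for these expressions with $G_0$ in place of $G$. The terms $G^{\tau j}\pr_ju\,Tu$ cancel in $J^\tau$, so that
\begin{equation}\label{eq:Jtau}
|J_0^\tau|\les e[u]+r^{-2}u^2,\qquad|J^\tau-J_0^\tau|\les\ep\big(e[u]+r^{-2}u^2\big).
\end{equation}
If $w=0$ and $Y$ is future timelike and equal to $T$ for large $r$, then $-J_0^\tau\simeq e[u]$, and $J_0^r\simeq|\pr u|^2$ on $\cA$.

\begin{lemma}
The following formulas hold in $r>r_+$. If $Y=y_1(r)T+y_2(r)\Phi$ and $w=0$, then
\begin{equation}\label{eq:K1}
r^2K_0=\De\,\rb u\,(y_1'Tu+y_2'\Phi u).
\end{equation}
If $Y=y(r)\sqrt\De\,\rb$ and $w=\frac12(y\sqrt\De)'$, then
\begin{equation}\label{eq:K2}
r^2K_0=\De^{3/2}y'(\rb u)^2+\sqrt\De\,\lambda_1\,y\,Su\,Wu-\tfrac12(\De w')'u^2.
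\end{equation}
\end{lemma}

\begin{proof}
The current is covariant, so $r^2K_0$ is given by \eqref{eq:JK} in Boyer--Lindquist coordinates, with the tensor $r^2G_0$ of \eqref{eq:kerr} and the measure $d\mu$. This gives \eqref{eq:K1}. In the second case $w$ cancels the term containing the divergence of $Y$. With $h=y\sqrt\De$, the remaining first order terms are $(\De h'-\frac12\De'h)(\rb u)^2+h\,Su\,S'u$, and $S'=\lambda_1W$.
\end{proof}

\subsection{Control of error terms}

\begin{lemma}\label{lem:error}
For any multiplier, $|K-K_0|\les\ep\mathcal E[u]$. If $\HH'$ is $\HH$ or $[T,\HH]$, then
\[
\HH'\psi\,(Yu+wu)=\pr_\alpha I^\alpha+O(\ep)\big(b^2e[\pr^{\leq1}\psi]+\mathcal E[u]\big),
\]
where $|I^\tau|\les\ep|\nabla\psi||\nabla u|$ and $|I^j|\les\ep|\nabla\psi||Tu|$. If $w=0$, the term in $u^2$ can be omitted from $\mathcal E[u]$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:JK}, \eqref{eq:H} and $b/r\les b_1\leq b$. For the second, let $H'$ be $H$ or $TH$, and $M^i=H'^{ij}\pr_j\psi$. By \eqref{eq:H},
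\[
\HH'\psi=\pr_iM^i+O(\ep bb_1)\,e[\pr^{\leq1}\psi]^{1/2},\qquad|\pr^{\leq1}M|\les\ep b^2e[\pr^{\leq1}\psi]^{1/2}.
\]
All the resulting products have the required size, except for
\[
Y^\tau\pr_iM^i\,Tu=\pr_i(Y^\tau M^iTu)-T(Y^\tau M^i\pr_iu)+Y^\tau\, TM^i\,\pr_iu-\pr_iY^\tau\,M^iTu .
\]
The first two terms define $I$, and the last two have the required size.
\end{proof}

\subsection{Local energy estimate}

Let $\cC_\lambda=\{r+\tau-\tau_1=\lambda\}$. By \eqref{eq:asympt} and \eqref{eq:H}, these hypersurfaces are uniformly spacelike for large $r$.

\begin{lemma}\label{lem:local}
If $\tau_2\leq\tau_1+2$, solutions of \eqref{eq:L} on $\MM(\tau_1,\tau_2)$ satisfy $\X^{(1)}[\psi]\les\E^{(1)}[\psi](\tau_1)+\bS$.
\end{lemma}

\begin{proof}
Fix a large constant $\lambda_0$ and let $\Lambda\geq\lambda_0$. Define the finite quantity
\[
Q(s)=\sup_{\tau\leq s}\int_{\Si(\tau)\cap\{r+\tau-\tau_1\leq\Lambda\}}e[\pr^{\leq1}\psi]+\sup_{\lambda_0\leq\lambda\leq\Lambda}\int_{\cC_\lambda\cap\{\tau\leq s\}}|\pr\pr^{\leq1}\psi|^2 .
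\]
Take $w=0$, and $Y$ future timelike and equal to $T$ for large $r$. Integrate \eqref{eq:id} for $u=\psi,T\psi,\pr_j\psi$ over the compact regions bounded by $\Si(\tau_1)$, $\Si(\tau)$, $\cA$ and $\cC_\lambda$.

We have $|K|\les e[u]$. For $u=\pr_j\psi$, both $[\LL,\pr_j]\psi$ and $Yu$ are $O(e[\pr^{\leq1}\psi]^{1/2})$. For $u=T\psi$, Lemma \ref{lem:error} handles the commutator. Foliating by the $\cC_\lambda$ shows that $\int r^{-1-\de}|\pr u|^2\les\de^{-1}Q$ on these regions. Therefore
\[
Q(s)\les\E^{(1)}[\psi](\tau_1)+\ep Q(s)+\int_{\tau_1}^sQ+(\bS\,Q(s))^{1/2}.
\]
Apply Gr\"onwall's inequality and let $\Lambda\to\infty$. By \eqref{eq:hardy} and the same foliation, the limit of $Q(\tau_2)$ controls $\X^{(1)}[\psi]$.
\end{proof}

\subsection{Multipliers near infinity and near the horizon}

The next two constructions are classical; see \cite{MeSo} for the first and \cite{DR09,DR11} for the second.

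\begin{lemma}\label{lem:far}
For $\rho\geq r_0$, let $h=1-r^{-1/2}+\frac r{r+\rho}$ and $(Y_\rho,w_\rho)=(A_0T+h\rb,\,h/r)$. If $R$ and $A_0$ are large, the following holds in $r\geq R$, uniformly in $\rho$. The field $Y_\rho$ is uniformly future timelike, $K_0\geq0$, and for $r'\geq R$,
\[
\sup_\rho\int_{r\geq r'}K_0\gtrsim\bL_{r\geq r'}[u],\qquad-\int_{\Si(\tau)\cap\{r\geq r'\}}J_0^\tau\gtrsim\int_{\Si(\tau)\cap\{r\geq r'\}}e[u].
\]
\end{lemma}

\begin{proof}
In Boyer--Lindquist coordinates, Kerr is an $O(r^{-1})$ perturbation of Minkowski space. Hence
\[
K_0=\frac{h'}2\big((Tu)^2+(\rb u)^2\big)+\Big(\frac hr-\frac{h'}2\Big)|\sn u|^2-\frac{h''}{2r}u^2+O\big(r^{-2}|\pr u|^2+r^{-4}u^2\big).
\]
Here $h'=\frac12r^{-3/2}+\rho(r+\rho)^{-2}$, $-h''=\frac34r^{-5/2}+2\rho(r+\rho)^{-3}$, and $\frac hr-\frac{h'}2\geq\frac1{2r}$ for large $r$. The error is absorbed for $R$ large, which proves the claims on $K_0$. The last claim follows for $A_0$ large from \eqref{eq:Jtau} and \eqref{eq:hardy}.
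\end{proof}

\begin{lemma}\label{lem:red}
Let $N_{\rm red}=(1+A_1(r-r_+))(P_+-\ru)$ with $A_1$ large, and $w=0$. Near $r=r_+$, the field $N_{\rm red}$ is future timelike and
\[
r^2K_0-j\De'\,\ru u\,N_{\rm red}u\gtrsim|\pr u|^2,\qquad j=0,1 .
\]
\end{lemma}

\begin{proof}
By continuity it suffices to work at $r=r_+$, where $P_+$ and $-\ru$ are independent future null vectors. By \eqref{eq:JK} and the second line of \eqref{eq:kerr}, the left side equals
\[
(1+2j)(r_+-m)(\ru u)^2+\big(2r_+Tu-j\De'Pu\big)\ru u+A_1(Pu)^2+\tfrac12A_1\big((\pr_\theta u)^2+(Vu)^2\big).
\]
Since $|Tu|\les|Pu|+|Vu|$ by \eqref{eq:frame}, this is positive definite for $A_1$ large.
\end{proof}

\subsection{Recovering second derivatives}

\begin{lemma}\label{lem:ell}
Let $\psi$ solve \eqref{eq:L}. If $B\subset\Si(\tau)$ is a ball of small fixed radius centered in $r\geq r_1$, and $\mathbb S\subset\Si(\tau)$ is a coordinate sphere in $r\leq r_1$, then
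\begin{align}
\int_B|\nabla^2\psi|^2&\les\int_{2B}\big(f^2+e[\psi]+e[T\psi]+\mathbf{1}_{r\leq4m}\,e[\Phi\psi]\big),\label{eq:ball}\\
\int_{\mathbb S}|\pr^2\psi|^2&\les\int_{\mathbb S}\big(f^2+|\pr\psi|^2+|\pr T\psi|^2+|\pr\ru\psi|^2\big).\label{eq:sphere}
\end{align}
\end{lemma}

\begin{proof}
The equation gives $|G^{ij}\pr_i\pr_j\psi|^2\les f^2+e[\psi]+e[T\psi]$. The matrix $G^{ij}$ is uniformly positive for $r\geq\frac52m$, where $T$ is timelike. By \eqref{eq:kerr}, $G_0$ is positive in $r>r_+$ on the covectors annihilating $T$ and $\Phi$. So $G^{ij}+C\Phi^i\Phi^j$ is positive on the remaining balls, for $C$ large. The interior $H^2$ estimate, applied to $\psi$ minus its mean over $2B$, gives \eqref{eq:ball}.

For \eqref{eq:sphere}, solve for $\De_{\mathbb S^2}\psi$ using \eqref{eq:L0}, apply the elliptic estimate on the sphere, and absorb the term $O(\ep)|\pr^2\psi|$.
\end{proof}

\begin{lemma}\label{lem:U}
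Let $\psi$ solve \eqref{eq:L} on $\MM(\tau_1,\tau_2)$, with $\X^{(1)}[\psi]<\infty$. Suppose that either
\begin{enumerate}
\item[(i)] $N=S$, and $U$ is a fixed stationary vectorfield supported in a compact range of $r>r_+$; or
\item[(ii)] $N=T$, and $U=\chi_\infty(r-1)\,r^{-3/2}\Omega$, where $\Omega$ is a Euclidean rotation field.
\end{enumerate}
Then
\[
\int|\pr U\psi|^2\les\int_{\supp U}\big(|NU\psi|^2+f^2+r^{-3}|\pr\psi|^2\big)+\sum_{k=1,2}\Big(\E^{(1)}[\psi](\tau_k)\int_{\Si(\tau_k)\cap\supp U}e[\psi]\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $v=U\psi$. Since $|\nabla U|+|UG^{\alpha\beta}|\les r^{-3/2}$, the Leibniz rule gives
\[
G(dv,dv)=f\,Uv+\pr_\alpha\big(U^\alpha G(d\psi,dv)-G^{\alpha\beta}\pr_\beta\psi\,Uv\big)+O(r^{-3/2})|\pr\psi||\pr v| .
\]
As $N$ is timelike, $|\pr v|^2\les G(dv,dv)+C|Nv|^2$. Integrate and use Cauchy--Schwarz. The current is integrable on the slab, so there is no contribution from $r=\infty$.
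\end{proof}

\subsection{Estimates on exact Kerr}

Part (a) below is contained in \cite[Theorems 3.1 and 3.2]{DRSR}, in the version for hyperboloidal slices of \cite[Section 3.3]{DRSR}. Part (b) is a special case of the inhomogeneous form of that result, given in \cite[Section 3.2, Remark 3.2.1 and Appendix D]{DHRT1}; it extends to $L^2$ sources by density. We denote by $\hat\tau$ the time function of \cite{DHRT1}. We use only that $\hat\tau-\tau$ is bounded for $r\leq R+3$.

\begin{theorem}\label{thm:kerr}
Let $|a|<m$ and let $R$ be large.
\begin{enumerate}
\item[(a)] If $\LL_0\Psi=0$ for $\tau\geq s$ and $r^{-1}\Psi\in L^2(\Si(s))$, then
\[
\sup_{\tau\geq s}\int_{\Si(\tau)\cap\Mc}|\pr^{\leq2}\Psi|^2+\int_{\Mc\cap\{\tau\geq s\}}|\pr^{\leq1}\Psi|^2\les\E^{(1)}[\Psi](s).
\]
\item[(b)] Let $\mathsf F\in L^2$ have compact support in $\{r\leq R+3\}$, and let $\Psi$ be the forward solution of $\LL_0\Psi=\mathsf F$. For every $s$, with $L^2$ norms taken over $\{\hat\tau\leq s,\ r\leq R+3\}$,
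\[
\|\mathbf{1}_{r\geq r_+}\Psi\|^2\les\|\mathsf F\|^2+\|\mathsf F\|\,\|\pr^{\leq1}\Psi\| .
\]
\end{enumerate}
\end{theorem}

\section{Statement and proof of the main theorem}\label{sec:main}

\subsection{Statement of the main theorem}

The following contains \cite[Theorem 4.1]{MS}.

\begin{theorem}[Precise version]\label{thm:main}
Let $|a|<m$ and $\dec>0$. There is $\ep_0>0$ with the following property. Let $\g$ satisfy Assumption \ref{ass} with $\ep\leq\ep_0$, and let $1\leq\tau_1<\tau_2<\infty$ and $0<\de\leq1$. Then every solution of \eqref{eq:wave} on $\MM(\tau_1,\tau_2)$ with $r^{-1}\psi\in L^2(\Si(\tau_1))$ satisfies
\[
\sup_{[\tau_1,\tau_2]}\E^{(1)}[\psi]+\mathbf{M}^{(1)}_\de[\psi]+\mathbf{F}^{(1)}[\psi]\les\de^{-2}\Big(\E^{(1)}[\psi](\tau_1)+\mathcal{N}^{(1)}_\de[\psi,F]\Big).
\]
\end{theorem}

\subsection{Energy-Morawetz estimates with a remainder}

A \emph{weight} is a function $\varpi:\mathbb R\to[1,\infty)$ of $\tau$ with Lipschitz constant at most $1$. Let
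\[
\E_c[\psi](\tau)=\int_{\Si(\tau)\cap\Mc}|\pr^{\leq1}(\psi,T\psi,\Phi\psi)|^2,\qquad\B[\psi](\tau_*)=\E_c[\psi](\tau_*)+\int_{\tau_*-1}^{\tau_*}\E_c[\psi]\,d\tau .
\]

\begin{theorem}\label{thm:slab}
Assume \eqref{eq:H} with $\ep$ small. Let $\psi$ solve \eqref{eq:L} on $\MM(\tau_1,\tau_*)$, where $\tau_*\geq\tau_1+2\geq3$, and let $\varpi$ be a weight. Then $\X^{(1)}[\psi]\les\D$, where
\[
\D=\E^{(1)}[\psi](\tau_1)+\bS+\|\varpi\,\pr^{\leq1}f\|_{L^2(\Mt)}\|\varpi^{-1}\pr^{\leq2}\psi\|_{L^2(\Mt)}+\B[\psi](\tau_*).
\]
\end{theorem}

The proof is given in Section \ref{sec:slab}.

\subsection{Proof of Theorem \ref{thm:main}}

Let $\mathcal N=\mathcal N^{(1)}_\de[\psi,F]$. By \eqref{eq:X}, it suffices to show that
\begin{equation}\label{eq:goal}
\X^{(1)}[\psi]\les\E^{(1)}[\psi](\tau_1)+\de^{-1}\mathcal N
\end{equation}
when the right side is finite. By Lemma \ref{lem:local}, we may assume that $\tau_2\geq\tau_1+2$, and we need to bound the left side only on $\MM(\tau_1,\tau_2-1)$.

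\smallskip\noindent\textbf{Step 1.} \emph{Extension.} Multiply $H$ and $f$ by a cutoff in $\tau$ equal to $1$ for $\tau\leq\tau_2-1$ and to $0$ for $\tau\geq\tau_2$. This preserves \eqref{eq:H}. Let $\tilde\psi$ be the solution of the new equation on $\tau\geq\tau_1$ which agrees with $\psi$ for $\tau\leq\tau_2-1$. For $\tau_*\geq\tau_2$, let $\tilde\X$ be the norm $\X^{(1)}[\tilde\psi]$ on $\MM(\tau_1,\tau_*)$. It is finite by Lemma \ref{lem:local}.

Apply Theorem \ref{thm:slab} to $\tilde\psi$. If $\varpi=1+(\tau-\tau_2)_+$, the third term of $\D$ is bounded by a constant times
\[
\|\pr^{\leq1}F\|_{L^2(\Mt(\tau_1,\tau_2))}\Big(\|\pr\pr^{\leq1}\psi\|_{L^2(\Mt(\tau_1,\tau_2))}+\tilde\X^{1/2}\Big).
\]
If $\varpi=\max(1,\tau)^{(1+\de)/2}$, it is bounded by a constant times
\[
\|\tau^{(1+\de)/2}\pr^{\leq1}F\|_{L^2(\Mt(\tau_1,\tau_2))}\,(\de^{-1}\tilde\X)^{1/2}.
\]
Choose the weight corresponding to the minimum in $\mathcal N$, and absorb $\tilde\X$. This gives
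\[
\tilde\X\les\E^{(1)}[\psi](\tau_1)+\de^{-1}\mathcal N+\B[\tilde\psi](\tau_*).
\]

\smallskip\noindent\textbf{Step 2.} \emph{Removal of the remainder.} It remains to show that $\liminf_{\tau_*\to\infty}\B[\tilde\psi](\tau_*)=0$. For $\tau\geq\tau_2$ we have $\LL_0\tilde\psi=0$. Let $\Psi_\eta$ be a mollification of $\tilde\psi$ in $(\tau,\tphi)$ at scale $\eta$, which averages only over later times.

The functions $\Psi_\eta$, $T\Psi_\eta$ and $\Phi\Psi_\eta$ solve the same equation and have finite $\E^{(1)}$. By Theorem \ref{thm:kerr}(a), $\B[\Psi_\eta]$ is integrable on $[\tau_2+1,\infty)$, so its lower limit is $0$. By the same theorem,
\[
\sup_{\tau_*\geq\tau_2+2}\B[\tilde\psi-\Psi_\eta](\tau_*)\les\int_{\tau_2}^{\tau_2+1}\E^{(1)}[\tilde\psi-\Psi_\eta]\,d\tau ,
\]
and the right side tends to $0$ with $\eta$. This proves \eqref{eq:goal}.\qed

\section{Proof of Theorem \ref{thm:slab}}\label{sec:slab}

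In the rest of the paper we work on $\MM(\tau_1,\tau_*)$, assume that $\D<\infty$, and set
\[
\X=\X^{(1)}[\psi]+\int_{\Mt}|SW\psi|^2 .
\]
This is finite by Lemma \ref{lem:local}.

\subsection{Acceptable terms}

\begin{definition}
A quantity $Q$ is \emph{acceptable}, written $Q\leq\Acc$, if for every $\kappa>0$,
\[
Q\leq(\kappa+C_\kappa\ep)\X+C_\kappa\D,
\]
with $C_\kappa$ independent of $\psi$, $H$, $\ep$, $\de$, $\varpi$, $\tau_1$ and $\tau_*$.
\end{definition}

It suffices to prove that $\X$ is acceptable: one then takes $\kappa=\frac14$ and $\ep$ small. Sums and positive multiples of acceptable quantities are acceptable. If $Q\geq0$ is acceptable, so is $(Q(\X+\D))^{1/2}$. We write $\Acc_\eta$ when $C_\kappa$ may also depend on a parameter $\eta$. If $Q\leq C\eta^{1/2}\X+\Acc_\eta$ for all small $\eta$, with $C$ independent of $\eta$, then $Q$ is acceptable.

Let $\chi_\Phi(r)$ be a cutoff equal to $1$ for $r\leq11m$ and to $0$ for $r\geq12m$. Set
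\[
\psi_0=\psi,\qquad\psi_1=T\psi,\qquad\psi_2=\chi_\Phi\Phi\psi .
\]
Then $\X[\psi_j]\les\X$, and
\begin{equation}\label{eq:comm}
\LL\psi_0=f,\qquad\LL\psi_1=Tf-[T,\HH]\psi,\qquad\LL\psi_2=\chi_\Phi\big(\Phi f-[\Phi,\HH]\psi\big)+[\LL,\chi_\Phi]\Phi\psi .
\end{equation}
For bounded $r$, the commutators with $\HH$ are $O(\ep b^2|\pr^{\leq2}\psi|)$. The last term will be controlled by
\begin{equation}\label{eq:shell}
\int_{11m\leq r\leq12m}|\pr^{\leq2}\psi|^2\leq\Acc .
\end{equation}

\begin{lemma}\label{lem:acc}
Let $u$ be $\psi_0$ or $\psi_1$. If \eqref{eq:shell} holds, $u$ may also be $\psi_2$ or $\psi_1+\psi_2$. Let $(Y,w)$ be a multiplier. Assume that, for large $r$, either $(Y,w)=0$, or $Y$ is uniformly future timelike and $K_0\geq0$. Then, uniformly in $s\in[\tau_1,\tau_*]$,
\[
-\int_{\Si(s)}J_0^\tau+\int_{\cA\cap\{\tau\leq s\}}J_0^r+\int_{\MM(\tau_1,s)}K_0\leq\Acc .
\]
If the multiplier is supported in $\Mc$, then $|\int K_0|\leq\Acc$.
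\end{lemma}

\begin{proof}
Integrate \eqref{eq:id} over the part of $\MM(\tau_1,s)$ in the past of $\cC_\lambda$, and apply Lemma \ref{lem:error} to $K-K_0$ and to $[T,\HH]\psi$. The flux density on $\cC_\lambda$ is at least $-C(r^{-2}u^2+|\nabla\psi|^2)$. This lower bound is integrable on the slab, so the flux can be dropped along a sequence $\lambda\to\infty$.

The term on $\Si(\tau_1)$ is $O(\D)$. By \eqref{eq:calE} and \eqref{eq:Jtau}, the terms involving $H$ are $O(\ep\X)$. The terms involving $f$ are $O(\D)$ on $\Mt$, and $O((\bS\X)^{1/2})$ on $\Mn$ by \eqref{eq:X}. The last term of \eqref{eq:comm} is handled by Cauchy--Schwarz and \eqref{eq:shell}.

For the final claim, take $s=\tau_*$ and the multipliers $\pm(Y,w)$. The term on $\Si(\tau_*)$ is then $O(\B[\psi](\tau_*))$.
\end{proof}

\subsection{The three main estimates}

\begin{proposition}[Estimate away from trapping]\label{prop:away}
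The bound \eqref{eq:shell} holds. Moreover, for $j=0,1,2$ and every compact set $I\subset(r_+,r_3)\cup(5m,\infty)$,
\[
\int_{r\in I}|\pr\psi_j|^2+\bL_{r\geq R+1}[\psi_j]\leq\Acc .
\]
\end{proposition}

\begin{proposition}[Estimate in the trapping region]\label{prop:trap}
We have
\[
\int_{\Mt}\big(|\pr\pr_r\psi|^2+|\pr W\psi|^2\big)\leq\Acc .
\]
\end{proposition}

\begin{proposition}[Lower order terms]\label{prop:low}
We have $\int_{\Mc}|\pr^{\leq1}\psi|^2\leq\Acc$.
\end{proposition}

The proof of Proposition \ref{prop:low} is independent of the other two, and we use it in their proofs.

\subsection{End of the proof of Theorem \ref{thm:slab}}

We show that each part of $\X$ is acceptable. Propositions \ref{prop:trap} and \ref{prop:low} cover the integrals over $\Mt$. Note also that $\int_{\Si(\tau)}f^2+\int_\cA f^2\les\bS$, by the trace inequality.

\smallskip\noindent\textbf{Step 1.} \emph{Energy of the $\psi_j$.} Using a partition of unity in $r$, choose a stationary future timelike field $N$ equal to $N_{\rm red}$ for $r\leq r_1$, to $S$ on $\Mt$, and to $T$ for $r\geq11m$. Apply Lemma \ref{lem:acc} to $(N,0)$ and $u=\psi_j$. On $\Mt$, \eqref{eq:K1} and Lemma \ref{lem:SW} give
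\[
K_0=r^{-1}\,\pr_r\psi_j\,W\psi_j .
\]
So $\int_{\Mt}|K_0|$ is acceptable by Propositions \ref{prop:trap} and \ref{prop:low}. Proposition \ref{prop:away} covers the rest of $\{r_1\leq r\leq11m\}$, and $K_0=0$ for $r\geq11m$. With Lemma \ref{lem:red} we obtain
\begin{equation}\label{eq:step1}
\sup_\tau\E[\psi_j]+\int_\cA|\pr\psi_j|^2+\int_{r\leq r_2}|\pr\psi_j|^2\leq\Acc,\qquad j=0,1,2 .
\end{equation}
Poincar\'e's inequality in $r$ and Proposition \ref{prop:low} then bound $\int_{r\leq r_+}\psi^2$. Thus $\X[\psi]\leq\Acc$.

\smallskip\noindent\textbf{Step 2.} \emph{Second derivatives in $r\geq r_1$.} Sum \eqref{eq:ball} over a cover by balls with bounded overlap. By \eqref{eq:step1}, the part of $\sup_\tau\E[\pr\psi]$ in $r\geq r_1$ is acceptable. Next sum only over the balls which meet $\Mn\cap\{\rho\leq r\leq2\rho\}$, and integrate in $\tau$. By Proposition \ref{prop:away}, the first term of $\bL_{\Mn\cap\{r\geq r_1\}}[\pr\psi]$ is acceptable. The second term then needs attention only for $r\geq R+2$. There Lemma \ref{lem:U}(ii) gives
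\[
\int_{r\geq R+2}r^{-1}|\sn\pr\psi|^2\les\bL_{r\geq R+1}[\psi_0]+\bL_{r\geq R+1}[\psi_1]+\bS+\big(\X\sup_\tau\E[\psi]\big)^{1/2},
\]
which is acceptable.

\smallskip\noindent\textbf{Step 3.} \emph{Second derivatives in $r\leq r_1$.} By \eqref{eq:L0}, $u=\ru\psi$ satisfies, in $r\leq r_2$,
\[
r^2\LL u=-\De'\,\ru u+O\big(|\pr\psi_1|+|\pr\psi|+|\pr^{\leq1}f|+\ep|\pr^{\leq2}\psi|\big).
\]
The squared $L^2$ norm of the remainder is acceptable by \eqref{eq:step1}. Integrate \eqref{eq:id} with the multiplier $(\chi N,0)$, where $\chi\geq0$ equals $1$ for $r\leq r_1$ and $0$ for $r\geq r_2$. Step 2 controls the bulk terms in $r_1\leq r\leq r_2$. By Lemma \ref{lem:red} with $j=1$, the integrals of $|\pr u|^2$ over $\Si(\tau)\cap\{r\leq r_1\}$, over $\cA$ and over $\{r\leq r_1\}$ are acceptable. By \eqref{eq:sphere}, so are the same integrals of $|\pr^2\psi|^2$.

Hence $\X\leq\Acc$, which proves Theorem \ref{thm:slab}.\qed

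\section{Proof of Proposition \ref{prop:away}}\label{sec:away}

Throughout this section, $u$ is $\psi_0$ or $\psi_1$, or else $u=\psi_2$ and \eqref{eq:shell} is known. In all cases $\int_{\Mc}u^2\leq\Acc$, by Proposition \ref{prop:low}.

\subsection{Fourier multipliers in the Killing directions}

Let $\Sym^k$ be the class of smooth functions on $\mathbb R^2$ with $|\pr_\xi^\gamma p|\leq C_\gamma(1+|\xi|)^{k-|\gamma|}$. Let $D=-i(T,a\Phi)$, so that $p(D)$ multiplies $e^{i(\omega\tau+n\tphi)}$ by $p(\omega,an)$. These operators act at fixed $(r,\theta)$. Part (ii) below is an elementary case of Calder\'on's commutator estimate.

\begin{lemma}\label{lem:fourier}
Let $\varpi$ be any weight. With norms in $L^2(d\tau d\tphi)$, the following holds.
\begin{enumerate}
\item[(i)] If $p\in\Sym^k$ with $k\in\{0,1\}$, then $\|\varpi^{-1}p(D)v\|\les\|\varpi^{-1}D^{\leq k}v\|$.
\item[(ii)] If $p\in\Sym^1$ and $|D^{\leq2}h|\leq\varpi^{-2}$, then $\|\varpi\,[p(D),h]v\|\les\|\varpi^{-1}v\|$.
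\end{enumerate}
\end{lemma}

\begin{proof}
The bounds will depend only on symbol seminorms, so we may assume that $p$ has compact support. Write $v_s=v(\tau-s_1,\tphi-as_2)$, so that $p(D)v=\int_{\mathbb R^2}\check p(s)v_s\,ds$. The piece at frequency $2^j$ of a symbol of order $-1$ has kernel $O(2^j(1+2^j|s|)^{-6})$. Applying this to the derivatives of order $k+1$ of $p\in\Sym^k$, and summing over $j\geq0$, we get
\begin{equation}\label{eq:kernel}
\int|s|^{k+1}(1+|s|)^3|\check p(s)|\,ds\les1 .
\end{equation}
Since $|\varpi_s/\varpi-1|\leq|s|$, we have
\[
|\varpi^{-1}p(D)v-p(D)(\varpi^{-1}v)|\leq\int|s||\check p(s)|\,|\varpi^{-1}v|_s\,ds .
\]
Together with Plancherel's theorem this proves (i) for $k=0$. For $k=1$, write $p=p_0+p_1\xi_1+p_2\xi_2$ with $p_j\in\Sym^0$.

For (ii), write $[p(D),h]v=\int\check p(s)(h_s-h)v_s\,ds$ and
\[
h_s-h=-is\cdot Dh+O\big(|s|^2(1+|s|)^2\varpi^{-2}\big).
\]
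The first term contributes $Dh\cdot(\pr_\xi p)(D)v$, to which (i) applies. The second is bounded using \eqref{eq:kernel} and $\varpi^{-1}\leq(1+|s|)\varpi_s^{-1}$.
\end{proof}

\subsection{Choice of the symbol}

On the frequency $(\omega,n)$, with $\xi=(\omega,an)$, the fields $T,P_+,S,V$ act as $i$ times
\[
\xi_1,\qquad k=(r_+^2+a^2)\xi_1+\xi_2,\qquad\sigma=\frac{k+(r^2-r_+^2)\xi_1}{\sqrt\De},\qquad\nu=a\omega\sin\theta+\frac n{\sin\theta}.
\]

\begin{lemma}\label{lem:symbol}
If $R$ is large, there are real symbols $z(r,\cdot)\in\Sym^1$ and $\ell(r,\cdot)\in\Sym^0$, smooth in $r\geq r_+$, with the following properties.
\begin{enumerate}
\item[(i)] $\pr_rz=\ell\,(\xi_1-k)$, where $\ell\geq0$ is supported in a compact range of $r\in(r_+,R)$.
\item[(ii)] $z=\xi_1$ for $r\geq R$, and $z=\gamma(\xi)k$ for $r$ near $r_+$, where $\gamma\simeq1$.
\item[(iii)] On the support of $\ell$, $\nu^2-\sigma^2\geq c|\xi|^2-C$ for all $\theta$.
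\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:frame}, $|\xi|^2\leq C_0(\sigma^2+\nu^2)$ for all $r>r_+$, with $C_0=C_0(a,m)$. Hence
\begin{equation}\label{eq:elliptic}
\sigma^2<\frac{|\xi|^2}{4C_0}\quad\Longrightarrow\quad\nu^2-\sigma^2\geq\frac{|\xi|^2}{2C_0}.
\end{equation}
Let $\Gamma=\{\xi_1k\leq0\}$ be the closed superradiant cone. For $\xi\in\Gamma$ we have $\inf_{r>r_+}|\sigma|=0$. Indeed, if $\xi_1k<0$ then $\sigma$ has a zero. If $\xi_1=0$ then $\sigma\to0$ as $r\to\infty$. If $k=0$ then $\sigma\to0$ as $r\to r_+$, because $r_+$ is a simple root of $\De$.

By compactness, $\Gamma\setminus\{0\}$ is covered by open cones $\Gamma_1,\dots,\Gamma_M$, with compact intervals $I_j\subset(r_+,\infty)$ such that the hypothesis of \eqref{eq:elliptic} holds on $I_j\times\Gamma_j$. Let $\Gamma_0=\{|\xi|<2\}$ and $I_0=I_1$, and take $R$ beyond all the $I_j$. Choose $\varphi_j\in\Sym^0$, nonnegative and supported in $\Gamma_j$, whose sum $\varphi$ is at most $1$ and equals $1$ on the unit disc and on a conic neighborhood of $\Gamma$. Let $\chi_j(r)$ decrease from $1$ to $0$ across $I_j$, and set
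\[
\Theta=\sum_{j=0}^M\chi_j(r)\varphi_j(\xi),\qquad z=(1-\Theta)\xi_1+\Theta k,\qquad\ell=-\pr_r\Theta .
\]
Then (i) and (iii) hold. So does (ii), with $\gamma=\varphi+(1-\varphi)\xi_1/k$, since $\xi_1/k\simeq1$ on the support of $1-\varphi$.
\end{proof}

\subsection{The flux estimate}

For small $\eta>0$, let $\chi_\eta(r)$ increase from $0$ to $1$ across $[r_++\eta,r_++2\eta]$, with $\chi_\eta'\les\eta^{-1}$. The averaged outgoing flux near $r=R$ and the averaged flux near the horizon are
\[
\mathbf J_\infty[u]=-\int\chi_\infty'\,\De\rb u\,Tu\,d\mu,\qquad\mathbf J_\eta[u]=\int\chi_\eta'\,(\De\rb u)^2\,d\mu .
\]

\begin{lemma}\label{lem:flux}
We have $\mathbf J_\infty[u]+c\,\mathbf J_\eta[u]\leq C\eta\X+\Acc_\eta$, with $c,C>0$ independent of $\eta$.
\end{lemma}

\begin{proof}
Let $\vartheta(\tau)$ be a cutoff supported in $[\tau_1+\frac12,\tau_*-\frac12]$ and equal to $1$ on $[\tau_1+1,\tau_*-1]$. By Lemma \ref{lem:local} and the definition of $\B$,
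\begin{equation}\label{eq:ends}
\int_{\Mc\cap\{\vartheta\neq1\}}|\pr^{\leq1}u|^2\les\D .
\end{equation}
So it suffices to prove the bound for $v=\vartheta u$, which we extend by zero to all $\tau$. With a large constant $A_2$, set
\[
\tilde z=\chi_\eta(1-\chi_\infty)z,\qquad Z=i\tilde z(r,D)+A_2\,\ell(r,D),\qquad\mathcal I=-\re\int\LL_0v\,\overline{Zv}.
\]

\smallskip\noindent\textbf{Step 1.} \emph{We have $|\mathcal I|\leq\Acc_\eta$.} Write $\LL_0v=\vartheta\LL u+[\LL,\vartheta]u-\HH v$, and expand $\LL u$ by \eqref{eq:comm}. We pair the first two terms with $Zv$ using Cauchy--Schwarz and Lemma \ref{lem:fourier}(i). Since $Z$ acts at fixed $r$, different weights may be used in different ranges of $r$.
\begin{itemize}
\item For the terms in $f$ on $\Mt$, use the weight $\varpi$. The result is $O(\D)$.
\item For the terms in $f$ on $\Mn$, and for $[\LL,\chi_\Phi]\Phi\psi$, use the weight $1$. The result is acceptable, by \eqref{eq:shell} for the latter term.
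\item For the commutators with $\HH$, use the weight $b^{-1}$, extended by $1$ to $\tau\leq1$. The result is $O(\ep\X)$.
\item For the two pieces of $[\LL,\vartheta]u$, use the weights $1+|\tau-\tau_1|$ and $1+|\tau-\tau_*|$. The result is $O((\D\X)^{1/2})$, by \eqref{eq:ends}.
\end{itemize}
For $\HH v$, cut off $H$ in time outside the support of $\vartheta$. Use components in the frame $(T,\pr_r,\pr_\theta,\frac1{\sin\theta}\Phi)$, and write $v_\alpha$ for the derivatives of $v$ along it. The frame commutes with $T$ and $\Phi$, so $|D^{\leq2}H^{\alpha\beta}|\les\ep b^2$ on $\Mc$, and only $\pr_r$ fails to commute with $Z$. Since $i\tilde z(r,D)$ is skew-adjoint and $H$ is real and symmetric,
\[
-\re\langle\HH v,Zv\rangle=\re\Big(\tfrac12\big\langle v_\alpha,[H^{\alpha\beta},i\tilde z(r,D)]v_\beta\big\rangle+A_2\big\langle H^{\alpha\beta}v_\alpha,\ell(r,D)v_\beta\big\rangle+\big\langle H^{\alpha r}v_\alpha,[\pr_r,Z]v\big\rangle\Big).
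\]
The symbol of $[\pr_r,Z]$ lies in $\Sym^1$. By Lemma \ref{lem:fourier} with the weight $b^{-1}$, the right side has modulus at most $C_\eta\ep\int_{\Mc}b^2|\pr^{\leq1}v|^2\les C_\eta\ep\X$.

\smallskip\noindent\textbf{Step 2.} \emph{Lower bound for $\mathcal I$.} Let $\hat v$ and $\hat v'$ be the unitary Fourier transforms of $v$ and $\rb v$ in $(\tau,\tphi)$. Integrals of these are taken in $\sin\theta\,d\theta\,dr\,d\omega$ and summed over $n$. By \eqref{eq:kerr} and Plancherel's theorem,
\begin{align*}
\mathcal I={}&\re\int\De\hat v'\,\overline{i\,\pr_r\tilde z\,\hat v}+A_2\int\ell\,\Big(\De|\hat v'|^2+|\pr_\theta\hat v|^2+(\nu^2-\sigma^2)|\hat v|^2\Big)\\
&-\frac{A_2}2\int\pr_r(\De\pr_r\ell)\,|\hat v|^2 .
\end{align*}
For small $\eta$, Lemma \ref{lem:symbol} gives $\pr_r\tilde z=\chi_\eta'\gamma k-\chi_\infty'\xi_1+\ell(\xi_1-k)$. The second of these terms contributes $\mathbf J_\infty[v]$. By Lemma \ref{lem:symbol}(iii), the contribution of the third is absorbed by the integral containing $A_2\ell$ when $A_2$ is large, up to $C\int_{\Mc}v^2$.

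For the first, note that $v^\flat:=P_+v-\De\rb v$ is $O(\eta|\pr v|)$ on the support of $\chi_\eta'$, by \eqref{eq:frame}. This support lies in $\Mn$. Since $ik\hat v=\De\hat v'+\widehat{v^\flat}$,
\[
\re\int\chi_\eta'\gamma\,\De\hat v'\,\overline{ik\hat v}\geq\frac12\int\chi_\eta'\gamma\big(|\De\hat v'|^2-|\widehat{v^\flat}|^2\big)\geq c\,\mathbf J_\eta[v]-C\eta\X .
\]
Altogether, $\mathbf J_\infty[v]+c\,\mathbf J_\eta[v]\leq\mathcal I+C\eta\X+C\int_{\Mc}u^2$, and the lemma follows.
\end{proof}

\subsection{End of the proof of Proposition \ref{prop:away}}
\leavevmode

\smallskip\noindent\textbf{Step 1.} Apply Lemma \ref{lem:acc} to the multiplier $(\chi_\infty Y_\rho,\ \chi_\infty w_\rho+\frac12\chi_\infty'h)$, in the notation of Lemma \ref{lem:far}. If $K_0^\rho$ is the bulk term of that lemma, \eqref{eq:JK} gives
\[
K_0=\chi_\infty K_0^\rho+r^{-2}\chi_\infty'\,\De\rb u\,\big(A_0Tu+h\rb u\big)+O(\mathbf{1}_{\Mc}u^2).
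\]
The term on $\Si(\tau_*)$ is at least $-C\D$. Taking the supremum over $\rho$, we obtain
\[
c\,\bL_{r\geq R+1}[u]\leq A_0\mathbf J_\infty[u]+\Acc.
\]
With Lemma \ref{lem:flux}, this yields
\begin{equation}\label{eq:both}
\bL_{r\geq R+1}[u]+\mathbf J_\eta[u]\leq C\eta\X+\Acc_\eta .
\end{equation}
In particular, $\bL_{r\geq R+1}[u]$ is acceptable.

\smallskip\noindent\textbf{Step 2.} Let $y_0(r)$ be smooth and nondecreasing, negative for $r<r_3$, zero on $[r_3,5m]$, and positive for $r>5m$. Let $y=y_0\chi_\eta(1-\chi_\infty(r-2))$. Take the multiplier of \eqref{eq:K2}, and add $-\frac12\sqrt\De\,\lambda_1y\,|q|^{-2}\gam(S,W)$ to $w$. With $\mathcal Q$ the energy-momentum tensor of $u$ on Kerr, we get
\[
r^2K_0=\De^{3/2}y'(\rb u)^2+\sqrt\De\,\lambda_1\,y\,\mathcal Q(S,W)+O_\eta(\mathbf{1}_{\Mc}u^2).
\]
By Lemma \ref{lem:SW}(ii), $yW$ is future timelike wherever $y\neq0$. So $y\mathcal Q(S,W)$ is nonnegative, and it controls $|\pr u|^2$ on $I\cap\{r\leq R+2\}$, uniformly for small $\eta$. The function $y'$ is negative only where one of the two cutoffs varies, and $\De\simeq\eta$ on the support of $\chi_\eta'$. Lemma \ref{lem:acc} and \eqref{eq:both} therefore give
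\[
\int_{r\in I}|\pr u|^2\leq C_I\big(\eta^{-1/2}\mathbf J_\eta[u]+\bL_{r\geq R+1}[u]\big)+\Acc_\eta\leq C_I'\,\eta^{1/2}\X+\Acc_\eta .
\]
Since $\eta$ is arbitrary, the left side is acceptable.

\smallskip\noindent\textbf{Step 3.} We have now proved the estimate for $\psi_0$ and $\psi_1$. Together with \eqref{eq:ball}, in which $\Phi\psi$ is absent for $r>4m$, this gives \eqref{eq:shell}. Steps 1 and 2 then apply to $\psi_2$.\qed

\section{Proof of Proposition \ref{prop:trap}}\label{sec:trap}

We implement \eqref{eq:squares}. Let $\chi(r)\geq0$ be compactly supported in $(r_+,11m)$ and equal to $1$ near $[r_2,10m]$. Proposition \ref{prop:away} applies on the support of $\chi'$, and $(\psi_1,\psi_2)=(T\psi,\Phi\psi)$ on the support of $\chi$. Write
\[
S=S^1T+S^2\Phi,\qquad W=W^1T+W^2\Phi,\qquad y^{jk}=\tfrac12(S^jW^k+S^kW^j).
\]
For each pair $j,k\in\{1,2\}$, take the multiplier of \eqref{eq:K2} with $y=\chi y^{jk}$, and evaluate the polarization of $K_0$ at $(\psi_j,\psi_k)$. By Lemma \ref{lem:acc}, applied to $\psi_1$, $\psi_2$ and $\psi_1+\psi_2$, its integral is acceptable. The terms containing $\chi'$ are controlled by Proposition \ref{prop:away}, and the terms $\psi_j\psi_k$ by Proposition \ref{prop:low}. Summing over $j,k$, we obtain
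\begin{equation}\label{eq:polar}
\int\chi\sum_{j,k}\Big(\De^{3/2}(y^{jk})'\,\rb\psi_j\,\rb\psi_k+\sqrt\De\,\lambda_1\,y^{jk}\,S\psi_j\,W\psi_k\Big)d\mu\leq\Acc .
\end{equation}
By Lemma \ref{lem:SW}(i),
\begin{align*}
\sum_{j,k}(y^{jk})'\,\rb\psi_j\,\rb\psi_k&=\lambda_1(W\rb\psi)^2+\lambda_2(S\rb\psi)^2,\\
\sum_{j,k}y^{jk}\,S\psi_j\,W\psi_k&=\tfrac12(SW\psi)^2+\tfrac12\,SS\psi\;WW\psi\\
&=(SW\psi)^2+\tfrac12W\big(SS\psi\;W\psi\big)-\tfrac12S\big(SW\psi\;W\psi\big).
\end{align*}
The fields $S$ and $W$ preserve $r$ and $d\mu$. So the last two terms contribute to \eqref{eq:polar} only boundary terms on $\Si(\tau_1)$ and $\Si(\tau_*)$, and these are $O(\D)$. Hence
\[
\int\chi\sqrt\De\,\Big(\lambda_1\De(W\rb\psi)^2+\lambda_2\De(S\rb\psi)^2+\lambda_1(SW\psi)^2\Big)d\mu\leq\Acc .
\]
Finally, let $\tilde\chi(r)$ be equal to $1$ on $\Mt$ and supported in $\{\chi=1\}$. Apply Lemma \ref{lem:U}(i) with $U=\tilde\chi\rb$ and with $U=\tilde\chi W$. The term $|SU\psi|^2$ has just been controlled, the term $|\pr\psi|^2$ is controlled by Proposition \ref{prop:low}, and the remaining terms are $O(\D+(\D\X)^{1/2})$.\qed

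\section{Proof of Proposition \ref{prop:low}}\label{sec:low}

We want to apply Theorem \ref{thm:kerr}(b) to $\LL_0\psi=f-\HH\psi$. This source does not have compact support, so we first solve away its far part.

\smallskip\noindent\textbf{Step 1.} \emph{The far part.} Let $\chi(r)=\chi_\infty(r-1)$. Let $\Psi$ solve
\[
\LL_0\Psi=\chi(f-\HH\psi)\quad\text{in }r\geq R,\qquad\Psi=0\quad\text{on }r=R,
\]
with the Cauchy data of $\chi\psi$ on $\Si(\tau_1)$. The data and the source vanish near the timelike boundary, so $\Psi$ is smooth. The quantity $\mathbf Y=\sup_\tau\E[\Psi]+\bL_{r\geq R}[\Psi]$ is finite, by the argument of Lemma \ref{lem:local} with the multiplier $T$.

Integrate the identity \eqref{eq:id} for $\LL_0$ and $\Psi$ with the multiplier $(Y_\rho,w_\rho)$ of Lemma \ref{lem:far}, as in the proof of Lemma \ref{lem:acc}. The boundary term at $r=R$ has the good sign, since $J_0^r=\frac12hG_0^{rr}(\pr_r\Psi)^2\geq0$ there. The term $\HH\psi$ is treated by Lemma \ref{lem:error} with the multiplier $(\chi Y_\rho,\chi w_\rho)$. We obtain
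\[
\mathbf Y\les\D+(\D\mathbf Y)^{1/2}+\ep(\X+\mathbf Y),\qquad\text{and hence}\qquad\mathbf Y\les\D+\ep\X .
\]

\smallskip\noindent\textbf{Step 2.} \emph{The $L^2$ norm.} Let $\vartheta(\tau)$ be a cutoff equal to $1$ near $\tau_1$ and to $0$ for $\tau\geq\tau_1+1$. The function $v=\psi-\chi_\infty\Psi-\vartheta(1-\chi)\psi$ has zero Cauchy data on $\Si(\tau_1)$. Its source
\[
\mathsf F:=\LL_0v=(1-\chi)(f-\HH\psi)-[\LL_0,\chi_\infty]\Psi-\LL_0\big(\vartheta(1-\chi)\psi\big)
\]
is supported in $r\leq R+2$. By Step 1 and Lemma \ref{lem:local},
\[
\int\mathsf F^2\les\D+\ep\X,\qquad\int_{r\leq R+3}|\pr^{\leq1}v|^2+\E[v](\tau_*)\les\D+\X .
\]
Extend $\mathsf F$ by zero outside the slab, and $v$ as the forward solution. Choose $s$ such that $\{\tau\leq\tau_*\}\subset\{\hat\tau\leq s\}\subset\{\tau\leq\tau_*+C\}$ in $r\leq R+3$. The finite time energy estimate bounds the integral of $|\pr^{\leq1}v|^2$ over $\{\tau_*\leq\tau\leq\tau_*+C,\ r\leq R+3\}$ by a constant times $\E[v](\tau_*)$. Theorem \ref{thm:kerr}(b) now gives
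\[
\int_{\Mc}v^2\les\D+\ep\X+(\D+\ep\X)^{1/2}(\D+\X)^{1/2}.
\]
Since $\int_{\Mc}(\psi-v)^2\les\D+\ep\X$, we conclude that $\int_{\Mc}\psi^2\leq\Acc$.

\smallskip\noindent\textbf{Step 3.} \emph{First derivatives.} The norm $\X$ controls $\pr^{\leq2}\psi$ in $L^2(\Mc\cap\Mn)$ and $\pr_r^{\leq2}\psi$ in $L^2(\Mt)$. Interpolating with Step 2, we get
\begin{equation}\label{eq:interp}
\int_{\Mc\cap\Mn}|\pr\psi|^2+\int_{\Mt}|\pr_r\psi|^2\leq\Acc .
\end{equation}
For the other derivatives in $\Mt$ we use Lemma \ref{lem:SW}(i) once more, in the form
\[
\lambda_1(W\psi)^2+\lambda_2(S\psi)^2=\rb(S\psi\,W\psi)-S(\rb\psi\,W\psi)-W(\rb\psi\,S\psi)+2\,\rb\psi\,SW\psi .
\]
Let $\chi_0(r)\geq0$ be compactly supported in $(r_+,R)$ and equal to $1$ on $\Mt$, and integrate against $\chi_0\,d\mu$. The boundary terms are $O(\D)$. The term containing $\chi_0'$ is acceptable by \eqref{eq:interp}. So is the last term, because $\int\chi_0|SW\psi|^2\les\X$. Thus $\int\chi_0(S\psi)^2\leq\Acc$.

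Finally, Lemma \ref{lem:acc} with $u=\psi$ and the multiplier $(0,\chi_0)$, together with Step 2, gives $\int\chi_0\,G_0(d\psi,d\psi)\leq\Acc$. By \eqref{eq:kerr}, $|\pr\psi|^2\les G_0(d\psi,d\psi)+2r^{-2}(S\psi)^2$ on the support of $\chi_0$. Hence $\int_{\Mt}|\pr\psi|^2\leq\Acc$. This proves Proposition \ref{prop:low}, and completes the proof of Theorem \ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{AB} L. Andersson and P. Blue, \emph{Hidden symmetries and decay for the wave equation on the Kerr spacetime}, Ann. of Math. \textbf{182} (2015), 787--853.

\bibitem{BS} P. Blue and A. Soffer, \emph{Semilinear wave equations on the Schwarzschild manifold I: local decay estimates}, Adv. Differential Equations \textbf{8} (2003), 595--614.

\bibitem{DHRT1} M. Dafermos, G. Holzegel, I. Rodnianski and M. Taylor, \emph{Quasilinear wave equations on asymptotically flat spacetimes with applications to Kerr black holes}, Anal. PDE \textbf{19} (2026), 909--1028; arXiv:2212.14093.

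\bibitem{DHRT2} M. Dafermos, G. Holzegel, I. Rodnianski and M. Taylor, \emph{Quasilinear wave equations on Kerr black holes in the full subextremal range $|a|<M$}, arXiv:2410.03639.

\bibitem{DR09} M. Dafermos and I. Rodnianski, \emph{The red-shift effect and radiation decay on black hole spacetimes}, Comm. Pure Appl. Math. \textbf{62} (2009), 859--919.

\bibitem{DR11} M. Dafermos and I. Rodnianski, \emph{A proof of the uniform boundedness of solutions to the wave equation on slowly rotating Kerr backgrounds}, Invent. Math. \textbf{185} (2011), 467--559.

\bibitem{DRSR} M. Dafermos, I. Rodnianski and Y. Shlapentokh-Rothman, \emph{Decay for solutions of the wave equation on Kerr exterior spacetimes III: the full subextremal case $|a|<M$}, Ann. of Math. \textbf{183} (2016), 787--913.

\bibitem{Dy} S. Dyatlov, \emph{Asymptotics of linear waves and resonances with applications to black holes}, Comm. Math. Phys. \textbf{335} (2015), 1445--1485.

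\bibitem{GKS} E. Giorgi, S. Klainerman and J. Szeftel, \emph{Wave equations estimates and the nonlinear stability of slowly rotating Kerr black holes}, Pure Appl. Math. Q. \textbf{20} (2024).

\bibitem{HK1} L. He and S. Klainerman, \emph{A physical space derivation of Morawetz-energy estimates in Kerr spacetimes with large angular momentum}, arXiv:2607.08958, version of September 30, 2026.

\bibitem{HK2} L. He and S. Klainerman, \emph{Generalized Whiting transform and flux estimates for wave equations in subextremal Kerr}, arXiv:2609.06344.

\bibitem{Hi} P. Hintz, \emph{Nonlinear stability of subextremal Kerr black holes}, arXiv:2606.28253.

\bibitem{HV} P. Hintz and A. Vasy, \emph{The global non-linear stability of the Kerr--de Sitter family of black holes}, Acta Math. \textbf{220} (2018), 1--206.

\bibitem{KS} S. Klainerman and J. Szeftel, \emph{Kerr stability for small angular momentum}, Pure Appl. Math. Q. \textbf{19} (2023), 791--1678.

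\bibitem{LT} H. Lindblad and M. Tohaneanu, \emph{A local energy estimate for wave equations on metrics asymptotically close to Kerr}, Ann. Henri Poincar\'e \textbf{21} (2020), 3659--3726.

\bibitem{MS} S. Ma and J. Szeftel, \emph{Energy-Morawetz estimates for the wave equation in perturbations of Kerr}, arXiv:2410.02341.

\bibitem{MS2} S. Ma and J. Szeftel, \emph{Energy-Morawetz estimates for Teukolsky equations in perturbations of Kerr}, arXiv:2603.23437.

\bibitem{MeSo} J. Metcalfe and C. D. Sogge, \emph{Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods}, SIAM J. Math. Anal. \textbf{38} (2006), 188--209.

\bibitem{PV} O. Petersen and A. Vasy, \emph{Wave equations in the Kerr--de Sitter spacetime: the full subextremal range}, arXiv:2112.01355.

\bibitem{SR} Y. Shlapentokh-Rothman, \emph{Quantitative mode stability for the wave equation on the Kerr spacetime}, Ann. Henri Poincar\'e \textbf{16} (2015), 289--345.

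\bibitem{ST} Y. Shlapentokh-Rothman and M. Tohaneanu, \emph{Boundedness for the wave equation on $C^1$ stationary axisymmetric perturbations of Kerr}, arXiv:2511.08751.

\bibitem{Sz} J. Szeftel, \emph{Kerr stability in the full subextremal range}, arXiv:2609.40068.

\bibitem{TT} D. Tataru and M. Tohaneanu, \emph{A local energy estimate on Kerr black hole backgrounds}, Int. Math. Res. Not. (2011), 248--292.

\bibitem{Wh} B. F. Whiting, \emph{Mode stability of the Kerr black hole}, J. Math. Phys. \textbf{30} (1989), 1301--1305.

\end{thebibliography}

\end{document}
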